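\documentclass[a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\End}{End}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{Extending c-projective symmetries to quaternionic manifolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bor\'owka and Winther showed that a c-projective symmetry which preserves the
twisting connection of the generalized Feix--Kaledin construction extends to a
symmetry of the resulting quaternionic manifold. We give a short proof of this
theorem, with no tractor calculus and no gluing argument. The extension is given
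by an explicit formula on the overlap of the two halves of the twistor space, and
one commutator identity shows that it is linear on the fibres of each half. The
same identity determines exactly which c-projective symmetries extend.
\end{abstract}
\maketitle

\section{Introduction}
Let $(S,J)$ be a complex manifold of complex dimension $n>1$. A
\emph{c-projective structure} on $S$ is a class $[D]_c$ of torsion-free complex
connections with the same $J$-planar curves, that is, curves whose acceleration
is a complex multiple of their velocity. A \emph{quaternionic structure} on a
$4n$-manifold $M$ is a subbundle $Q\subset\End(TM)$ which is modelled on the
imaginary quaternions and preserved by some torsion-free connection. In either
geometry, a \emph{symmetry} is a vector field whose local flow preserves the
structure.

A.~Bor\'owka and D.~Calderbank \cite{BC}, generalizing work of B.~Feix
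\cite{Feix,Feix2} and D.~Kaledin \cite{Kal}, showed how to pass from the first
geometry to the second. Their data are a c-projective structure and a holomorphic
line bundle with connection $(\cL,\nabla)$, both real-analytic and with curvature
of type $(1,1)$. The result is a quaternionic manifold $M$ with a circle action
fixing a copy of $S$. Symmetries of these data were studied by A.~Bor\'owka and
H.~Winther, whose main result \cite[Theorem 4]{BW} is the following.

\smallskip
\emph{If $\cL$ is associated to the holomorphic tangent bundle, then every
c-projective symmetry of $S$ which preserves $\nabla$ is the restriction of a
quaternionic symmetry of $M$.}
\smallskip

The twistor space of $M$ is a union of two halves, each open in a vector bundle.
The proof in \cite{BW}, which is the only one known to us, builds a vector field
on each half. It shows that the flow of the symmetry preserves the co-tractor
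connection, and carries this flow to the twisted and complexified co-tractor
bundles, to their spaces of leafwise parallel sections, and to the duals of these.
It then proves that the two resulting vector fields glue.

We start instead from the overlap of the halves. There the vector field can be
written down at once, without reference to any connection; see \eqref{X}. Since
there is only one vector field, there is no gluing to verify. It remains to see
that it has no singularities on one half, and the real structure then takes care
of the other. This follows from a short calculation on $S$, in which the Lie
derivative is commuted past a second order operator on a line bundle.

The plan of acting on the twistor space through affine sections is that of
\cite{BW}, but we use no result from that paper. The calculation is the
infinitesimal form of the classical projective invariance of the operator in
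question; see \cite{BEG}. As input we take only the construction of $M$ and the
twistor correspondence.

Section \ref{back} recalls the construction in coordinates, and Section
\ref{model} shows the mechanism in an example. The whole proof is in Section
\ref{c-p}. In Section \ref{quat}, which is not needed for the theorem, we replace
the hypothesis on $\nabla$ by a necessary and sufficient condition.

\section{Background}\label{back}

\subsection{C-projective structures and their symmetries}
Torsion-free connections $D,D'$ which preserve $J$ are c-projectively equivalent
when, for some $1$-form $\gamma$,
$$D'_YW-D_YW=\tfrac12\bigl(\gamma(Y)W+\gamma(W)Y-\gamma(JY)JW-\gamma(JW)JY\bigr).$$
For $Y,W$ of type $(1,0)$ the right hand side is $\gamma(Y)W+\gamma(W)Y$. Indices
$a,b,c$ will always refer to the $(1,0)$ directions of holomorphic coordinates
$z^1,\dots,z^n$, and are summed when repeated.

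Throughout, $[D]_c$ is real-analytic with c-projective curvature of type $(1,1)$,
and $\cL$ is a holomorphic line bundle with a compatible real-analytic connection
$\nabla$ whose curvature has type $(1,1)$. We put
$$E=\cL\otimes\cO(1),\qquad\text{where}\quad\cO(1)^{n+1}=\Lambda^nT^{1,0}S.$$
A connection $D\in[D]_c$, coupled with $\nabla$, differentiates $E$-valued tensors.
We denote the coupled connection by $D$ as well.

Let $V$ be a c-projective symmetry, and write $L_V$ for the Lie derivative. As $V$
preserves $J$, we have $V=v^a\partial_a+\overline{v^a\partial_a}$ with $v^a$
holomorphic, and $L_V$ preserves types. As the flow moves $D$ within its class,
the tensor $C=L_VD$ satisfies
\begin{equation}\label{C}
C^c_{ab}=\gamma_a\delta^c_b+\gamma_b\delta^c_a
\end{equation}
for some $1$-form $\gamma$.

\begin{definition}
A \emph{lift} of $V$ to $\cL$ is a lift of its local flow to holomorphic bundle
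automorphisms. It defines $L_V$ on sections of $\cL$ and of $E$. We say that the
lift \emph{preserves} $\nabla$ if $L_V\nabla=0$.
\end{definition}

If $\cL$ is associated to the tangent bundle, as in \cite{BW}, then $V$ has a
natural lift, but any lift will do. For a local holomorphic frame $e$ of $E$ we
write $L_Ve=fe$. The function $f$ is holomorphic.

\subsection{Twistor spaces}\label{twist}
Let $Z$ be a complex $(2n+1)$-manifold with an antiholomorphic involution $\tau$
without fixed points. A \emph{real twistor line} is a $\tau$-invariant projective
line in $Z$ with normal bundle $N\cong\cO_{\C P^1}(1)\otimes\C^{2n}$. The twistor
correspondence (\cite{Sal,PP}; see also \cite[\S1.3]{BC}) states that these lines
$\ell_m$ are parametrized by a quaternionic $4n$-manifold $M$, as follows. The
tangent space $T_mM$ consists of the real holomorphic sections of $N$ over
$\ell_m$. Evaluation at $p\in\ell_m$ identifies it with the complex vector space
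$N_p$, and the complex structures on $T_mM$ obtained in this way span $Q_m$.

We call a holomorphic vector field $X$ on $Z$ \emph{real} if $\tau_*\overline X=X$.
Its local flow, by which we mean that of $X+\overline X$, then consists of
biholomorphisms commuting with $\tau$. Each $\ell_m$ is compact, so the flow is
defined near it for small times, and takes real twistor lines to real twistor
lines. The induced maps of normal bundles are complex linear, so the induced local
flow on $M$ preserves $Q$. Thus \emph{a real holomorphic vector field on $Z$
induces a quaternionic symmetry of $M$}.

\subsection{The generalized Feix--Kaledin construction}\label{FK}
The following is the construction of \cite[\S1.4]{BC}, written in coordinates; see
also the account in \cite{Bor}.

\begin{itemize}
\item The complexification $S^c$ is a small neighbourhood of the diagonal in
$S\times\overline S$. It has coordinates $(z,w)$, the diagonal is $w=\bar z$, and
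the leaves $w=\mathrm{const}$ are contractible. Real-analytic objects on $S$ are
extended by substituting $w$ for $\bar z$, and identities between them persist by
analytic continuation. The bundles $E$ and $\overline E$ are pulled back from the
first and second factor respectively. For a holomorphic function $g(z)$ we put
$\bar g(w)=\overline{g(\bar w)}$. We write formulas with the same chart and frame
on both factors; away from the diagonal they are read with one for each factor.

\item With $\Ric$ the Ricci tensor of $D$, consider the operator on sections of $E$
\begin{equation}\label{H}
(Hs)_{ab}=D_aD_bs+r_{ab}\,s,\qquad r_{ab}=\frac{n\Ric_{ab}+\Ric_{ba}}{n^2-1}.
\end{equation}
On $S^c$ it differentiates only along the leaves $w=\mathrm{const}$. A holomorphic
section $s$ of $E$ is \emph{affine} if $Hs=0$. (This is the condition of \cite{BC}
that the $1$-jet of $s$ be parallel along the leaves, written out.) By the
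curvature assumptions, every $1$-jet at a point of a leaf belongs to exactly one
affine section on that leaf. The affine sections on the leaves form a holomorphic
bundle $\cA\to\overline S$ of rank $n+1$. Thus, locally in $w$, there are affine
sections $s_0,\dots,s_n$ such that every affine section is uniquely
$\sum_ja_j(w)s_j$ with $a_j$ holomorphic. We write $s_i=u_i(z,w)\,e$.

\item Let $P\to S^c$ be the complement of the zero section in
$E^*\otimes\overline E$, and give the point $\zeta\,e^*\otimes\bar e$ the
coordinates $(z,w,\zeta)$. Let $\cV=\cA^*\otimes\overline E\to\overline S$, with
the linear fibre coordinates $y_0,\dots,y_n$ defined by $s_i\otimes\bar e^{\,*}$.
Evaluation of affine sections embeds $P$ as an open subset of $\cV$, by
\begin{equation}\label{y}
(z,w,\zeta)\longmapsto(w,y),\qquad y_i=\zeta\,u_i(z,w).
\end{equation}
In particular $P$ meets each fibre of $\cV$ in a nonempty open cone.

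\item The half $Z^{1,0}\subset\cV$ is the union of $P$ and a thin tubular
neighbourhood of the zero section. Exchanging the two factors of $S^c$ gives the
half $Z^{0,1}$, which contains $P$ through $\zeta\mapsto1/\zeta$. The complex
manifold $Z$ is their union along $P$:
$$Z=Z^{1,0}\cup Z^{0,1},\qquad Z^{1,0}\cap Z^{0,1}=P.$$
Its real structure $\tau$ exchanges the halves, and is given on $P$ by
\begin{equation}\label{tau}
\tau(z,w,\zeta)=(\bar w,\bar z,-1/\bar\zeta).
\end{equation}
\end{itemize}

\begin{theorem}[{\cite[Theorem 3]{BC}}]
For $x\in S$, the closure $\ell_x\subset Z$ of the fibre of $P$ over $(x,\bar x)$
is a real twistor line. Hence $Z$ is the twistor space of a quaternionic manifold
$M$, in which $S$ is embedded by $x\mapsto\ell_x$. The rotations
$\zeta\mapsto e^{it}\zeta$ induce a quaternionic circle action on $M$ which fixes
$S$ pointwise.
\end{theorem}

\section{A motivating example}\label{model}
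Consider the submaximally symmetric model of \cite{KMT} on $\C^2$. Its only
nonzero Christoffel symbols are $\Gamma^2_{11}=\bar z^1$ and the conjugate one.
Take $\cL=\cO(-1)$ with the induced connection, so that $E$ is trivial. The
equation $Hu=0$ reads
$$\partial_1^2u=w^1\partial_2u,\qquad\partial_1\partial_2u=\partial_2^2u=0,$$
and \eqref{y} becomes
$$y_0=\zeta,\qquad y_1=\zeta z^1,\qquad
y_2=\zeta\bigl(z^2+\tfrac12w^1(z^1)^2\bigr).$$
For a real constant $\lambda$, let the vector field
$\partial_1-\tfrac\lambda2(z^1)^2\partial_2$ act on $z$ and its conjugate on $w$.
The resulting vector field $X$ on $P$ satisfies
$$Xy_0=0,\qquad Xy_1=y_0,\qquad Xy_2=w^1y_1+(1-\lambda)\frac{y_1^2}{2y_0}.$$
So $X$ exists on the overlap for every $\lambda$, but in general it has a pole
passing through the zero section of $\cV$. For $\lambda=1$, which gives a symmetry
of the model, the pole disappears and $X$ is linear in $y$. We now show that this
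happens for every symmetry of the data.

\section{C-projective symmetries}\label{c-p}
In this section $V$ is a c-projective symmetry with a lift to $\cL$ which
preserves $\nabla$.

\begin{lemma}\label{comm}
$L_VH=HL_V$.
\end{lemma}
\begin{proof}
By \eqref{C} we have $C^c_{ac}=(n+1)\gamma_a$. So in the $(1,0)$ directions the
Lie derivative of the connection on $\cO(1)$ is $\gamma_a$. Since $L_V\nabla=0$,
the same holds on $E$, that is, $L_VD_bs=D_bL_Vs+\gamma_bs$. Differentiating once
more,
\begin{equation}\label{second}
L_VD_aD_bs-D_aD_bL_Vs
=D_a(\gamma_bs)+\gamma_aD_bs-C^c_{ab}D_cs=(D_a\gamma_b)\,s.
\end{equation}
The first variation of the Ricci tensor is
$$L_V\Ric_{ab}=D_cC^c_{ab}-D_aC^c_{cb}=D_b\gamma_a-nD_a\gamma_b,$$
where the $(0,1)$ directions contribute nothing to the traces because $D$ and $C$
preserve types. Substituting in \eqref{H} gives $L_Vr_{ab}=-D_a\gamma_b$, which
cancels the right hand side of \eqref{second}.
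\end{proof}

\subsection{Extension to the twistor space}
On $S^c$ the Lie derivative acts on functions as
$v^a(z)\partial_{z^a}+\bar v^a(w)\partial_{w^a}$, and on frames by $L_Ve=f(z)e$ and
$L_V\bar e=\bar f(w)\bar e$. A section $u\,e\otimes\bar e^{\,*}$ of
$E\otimes\overline E{}^*$ is the same thing as a fibrewise linear function
$\zeta u$ on $P$. On these functions $L_V$ acts as the holomorphic vector field
\begin{equation}\label{X}
X=v^a(z)\,\partial_{z^a}+\bar v^a(w)\,\partial_{w^a}
+\bigl(f(z)-\bar f(w)\bigr)\,\zeta\partial_\zeta .
\end{equation}
This property determines $X$, so $X$ is independent of charts and frames and is
defined on all of $P$.

\begin{proposition}\label{ext}
$X$ extends to a real holomorphic vector field on $Z$.
\end{proposition}
\begin{proof}
By Lemma \ref{comm} the sections $L_Vs_i$ are affine, so
$L_Vs_i=\sum_jA_{ij}(w)s_j$ with $A_{ij}$ holomorphic. As $y_i$ is the function
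given by $s_i\otimes\bar e^{\,*}$, in the coordinates \eqref{y} we have
\begin{equation}\label{lin}
X=\bar v^a(w)\,\partial_{w^a}
+\sum_{i,j}\bigl(A_{ij}(w)-\bar f(w)\delta_{ij}\bigr)\,y_j\,\partial_{y_i}.
\end{equation}
The right hand side is holomorphic for all $y\in\C^{n+1}$. Such an extension is
unique, because $P$ meets each fibre of $\cV$ in a nonempty open set. Hence $X$
extends to all of $\cV$, and in particular to $Z^{1,0}$.

By \eqref{tau}, the operation $X\mapsto\tau_*\overline X$ exchanges the first two
terms of \eqref{X}, and changes the signs of both $f(z)-\bar f(w)$ and
$\zeta\partial_\zeta$. Thus $\tau_*\overline X=X$ on $P$. Since $\tau_*\overline X$
is holomorphic on $\tau(Z^{1,0})=Z^{0,1}$, it extends $X$ over the second half, and
the result is real.
\end{proof}

\begin{theorem}[{\cite[Theorem 4]{BW}}]\label{main}
Let $M$ be obtained from $(S,J,[D]_c,\cL,\nabla)$ by the generalized Feix--Kaledin
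construction. Let $V$ be a c-projective symmetry of $S$ with a lift to $\cL$ (for
instance the natural one, if $\cL$ is associated to the tangent bundle) which
preserves $\nabla$. Then there is a quaternionic symmetry $\widehat V$ of $M$ with
$\widehat V|_S=V$.
\end{theorem}
\begin{proof}
By Proposition \ref{ext} and Section \ref{twist}, $X$ induces a quaternionic
symmetry $\widehat V$ of $M$. Let $x_t$ be an integral curve of $V$. By \eqref{X},
the flow of $X$ maps the fibre of $P$ over $(x_0,\bar x_0)$ linearly onto the fibre
over $(x_t,\bar x_t)$. Taking closures, it maps $\ell_{x_0}$ onto $\ell_{x_t}$.
Hence $\widehat V|_S=V$.
\end{proof}

\begin{cor}
For $\cL$ associated to the tangent bundle, $V\mapsto\widehat V$ embeds the Lie
algebra of c-projective symmetries preserving $\nabla$ into that of the quaternionic
symmetries commuting with the circle action.
\end{cor}
\begin{proof}
Since $[L_V,L_W]=L_{[V,W]}$, the map $V\mapsto X$ is a homomorphism on $P$, and so
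on $Z$ by uniqueness of the extension. The passage from $Z$ to $M$ is induced by
flows, so it also respects brackets. The field \eqref{X} is invariant under
rotations of $\zeta$, and $\widehat V$ determines $V$ by restriction.
\end{proof}

\section{Quaternionic symmetries}\label{quat}

\subsection{Symmetries tangent to $S$}
The necessity of the hypothesis $L_V\nabla=0$ is discussed in
\cite[Remark 4]{BW}. We can settle it by adding a multiple of $\zeta\partial_\zeta$
to \eqref{X}. This is the familiar correction of a lift by a Hamiltonian function
\cite{Kos}; for related results on the HK/QK correspondence see \cite{CST}.

\begin{proposition}\label{sharp}
Let $V$ be a c-projective symmetry with any lift to $\cL$, and let
$\alpha=L_V\nabla$, which is a $(1,0)$-form. Then $V$ extends to a quaternionic
symmetry of a neighbourhood of $S$ in $M$ if and only if $\alpha-\bar\alpha$ is
exact.
\end{proposition}
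\begin{proof}
For a real-analytic function $h$ on $S$, extended to $S^c$ after shrinking the
latter, put
$$K=L_V+h,\qquad X_h=X+h\,\zeta\partial_\zeta,\qquad\beta=\alpha-\partial h.$$
Then $KD_bs=D_bKs+(\gamma_b+\beta_b)s$, and the calculation of Lemma \ref{comm}
gives
\begin{equation}\label{beta}
(KHs-HKs)_{ab}=\beta_aD_bs+\beta_bD_as+(D_a\beta_b)\,s.
\end{equation}
By \eqref{tau}, $X_h$ is real exactly when $h$ is imaginary on $S$. For such $h$,
the equation $\beta=0$ is equivalent to $dh=\alpha-\bar\alpha$.

If $\alpha-\bar\alpha$ is exact, choose an imaginary primitive $h$; it is
real-analytic because $\alpha$ is. Then $K$ commutes with $H$, and the proofs of
Proposition \ref{ext} and Theorem \ref{main} apply with $K$ and $X_h$ in place of
$L_V$ and $X$.

Conversely, suppose that $V$ extends. Averaging over the circle, which fixes $S$,
we may assume that the extension is invariant. It lifts to a real, circle-invariant
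holomorphic vector field $X'$ near the lines $\ell_x$, $x\in S$. By invariance, the
coefficients of $X'-X$ in the frame
$\partial_{z^a},\partial_{w^a},\zeta\partial_\zeta$ do not depend on $\zeta$. Both
fields move $\ell_x\cap P$ with velocity $V_x$, so the first $2n$ coefficients
vanish on the diagonal, and hence near it. Thus $X'=X_h$ for some imaginary $h$.

Each function $X'y_i$ is holomorphic near the zero section of $\cV$ and has weight
one under the circle, so by its Taylor expansion it is linear in $y$. This says
that $Ks_i$ is affine. Therefore \eqref{beta} vanishes for $s=s_0,\dots,s_n$. At
any point of $S$ we may choose a constant combination $s$ of these with $s=0$ and
$D_as$ arbitrary, which forces $\beta=0$.
\end{proof}

\begin{remark}
If $F$ is the curvature of $\nabla$, then $d\alpha=L_VF$. So when $S$ is simply
connected, $V$ extends if and only if it preserves the imaginary part of $F$. For
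example, take the flat structure on $\C^n$ and $\cL=\cO(1)$, with
$\nabla=d+\sum_a\bar z^adz^a$ in the standard frame. This connection is not flat and
the natural lifts of the translations do not preserve it, yet the translations
extend.
\end{remark}

\subsection{Summary and further directions}
A c-projective symmetry preserving $\nabla$ acts on the overlap of the two halves
of $Z$ by \eqref{X}, and on the first half by the linear field \eqref{lin}. All
the symmetries obtained here commute with the circle action. Those of nonzero
weight, which occur in the flat and submaximal models \cite{BW}, are not covered.
It would be interesting to describe them in the same coordinates.

\end{document}
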